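\documentclass[final]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Fp}{F_{\otimes}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inter}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Holes in the Product Numerical Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a matrix $A$ acting on $\C^{n_1}\otimes\dots\otimes\C^{n_k}$, the product numerical range is the set of values of $x^*Ax$ at unit product vectors. We prove that for $k=2$ this set is always contractible. This settles the question of its simple connectedness, previously answered for Kronecker products. For $k\geq3$ the largest possible number of holes lies between $D^{1/6}$ and $D^{36}$, where $D$ is the degree of the Segre variety of product vectors. It always exceeds $k-2$, and it is $e^{\Theta(k\log k)}$ when all $n_j=2$. Kronecker products of three diagonal matrices can already have arbitrarily many holes. We also answer a question of Dirr, Helmke, Kleinsteuber and Schulte-Herbr\"uggen: four is the least $N$ for which a simply connected compact subgroup of $U(N)$ has a relative $C$-numerical range that is not simply connected.
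\end{abstract}

\maketitle

\section{Introduction}

Let $\bn=(n_1,\dots,n_k)$ with $n_1\geq\dots\geq n_k\geq2$, and let $A$ be a matrix acting on $\C^{n_1}\otimes\dots\otimes\C^{n_k}$. The \emph{product} (or \emph{local}) \emph{numerical range} of $A$ is
\[
\Fp(A)=\{x^*Ax\colon x=x_1\otimes\dots\otimes x_k,\ x_j\in\C^{n_j},\ x_j^*x_j=1\}.
\]
For $k=1$ this is the classical numerical range $F(A)$, which is convex \cite{HJ}. For $k\geq2$ it is the set of expectation values of $A$ in unentangled pure states. Its uses in quantum control and quantum information are described in \cite{DHKS,GPMSZ}.

Put $m_j=n_j-1$, $m=m_1+\dots+m_k$ and $f_A(x)=x^*Ax/x^*x$. Then $\Fp(A)$ is the image under $f_A$ of
\[
X_\bn=\CP^{m_1}\times\dots\times\CP^{m_k},
\]
so it is compact, connected and semialgebraic. For Kronecker products it is a Minkowski product of convex sets:
\begin{equation}\label{mink}
\Fp(A_1\otimes\dots\otimes A_k)=F(A_1)\cdots F(A_k).
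\end{equation}
A \emph{hole} of a compact set $S\subset\C$ is a bounded component of $\C\setminus S$. We write $g(\bn)$ for the supremum, over all $A$, of the number of holes of $\Fp(A)$.

Dirr, Helmke, Kleinsteuber and Schulte-Herbr\"uggen \cite{DHKS} found a product numerical range with a hole for $\bn=(2,2,2)$. Pucha{\l}a, Gawron, Miszczak, Skowronek, Choi and \.Zyczkowski \cite{PGMSCZ} proved that for $k=2$ the sets \eqref{mink} are simply connected, leaving open the case of a general matrix. Their guess that these sets are even star-shaped was disproved by Li, Pelejo, Poon and Wang \cite{LPPW}. Examples with two holes are given in \cite{PGMSCZ} for $k=4$ and in \cite{GPMSZ} for $k=7$. The numbers $0,1,2$ obtained in \cite{PGMSCZ} for $k=2,3,4$ suggest $k-2$ as a general bound. We know of no earlier example with more than two holes.

Here we decide the case $k=2$ and find the order of magnitude of $\log g(\bn)$ in all other cases. Holes will be counted by means of the following standard facts.

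\begin{prop}\label{holes}
Let $S\subset\C$ be compact, connected and semialgebraic, and let $z_1,\dots,z_r\in\C\setminus S$.
\begin{enumerate}
\item[(i)] $S$ is homotopy equivalent to a wedge of circles, one for each hole.
\item[(ii)] If $S$ contains $r$ loops whose winding numbers about $z_1,\dots,z_r$ form a nonsingular matrix, then the $z_j$ lie in distinct holes.
\item[(iii)] If the $z_j$ lie in distinct holes and $c_1,\dots,c_r$ are integers, not all zero, then $\prod_j(z-z_j)^{c_j}$ has no continuous logarithm on $S$.
\end{enumerate}
\end{prop}

Parts (i) and (iii) follow from the triangulability of $S$ \cite[Chapter 9]{BCR} and Alexander duality. Part (ii) holds because a winding number is constant on each component of $\C\setminus S$ and vanishes on the unbounded one.

In Section~\ref{section:main} we show that $g(n_1,n_2)=0$. We then prove that for $k\geq3$ the number $g(\bn)$ exceeds $k-2$ and lies between two fixed powers of
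\[
D(\bn)=\frac{m!}{m_1!\cdots m_k!},
\]
the degree of $X_\bn$ in its Segre embedding \cite[Lecture 18]{Har}. Section~\ref{section:further} treats Kronecker products of three matrices, answers a question from \cite{DHKS} on relative $C$-numerical ranges, and shows that the result for $k=2$ fails in infinite dimensions.

\section{Main results}\label{section:main}

Trigonometric polynomials below are $2\pi$-periodic and may have complex coefficients. All our results on the absence of holes come from the next theorem.

\begin{theorem}\label{ray}
Let $X$ be a compact connected manifold with finite fundamental group, and let $f\colon X\to\C$ be continuous. Suppose that any two points of $X$ lie on a loop $\gamma\colon\R/2\pi\Z\to X$ for which $f\circ\gamma=p/q$, where $p$ and $q$ are trigonometric polynomials of degree at most $2$ and $q>0$. Then every $z\notin f(X)$ is the endpoint of a half-line disjoint from $f(X)$. In particular, $f(X)$ has no holes.
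\end{theorem}

The proof rests on a bound for the oscillation of an argument.

\begin{lemma}\label{trig}
Let $p$ be a trigonometric polynomial of degree at most $d$, $d\geq1$, without real zeros. If $p$ has a continuous $2\pi$-periodic argument $\phi$, then $\max\phi-\min\phi<d\pi$.
\end{lemma}

\begin{proof}
Put $\alpha=\min\phi$ and suppose that $\max\phi\geq\alpha+d\pi$. The function
\[
s=\Im(e^{-i\alpha}p)=|p|\sin(\phi-\alpha)
\]
is a trigonometric polynomial of degree at most $d$. Consider the levels $\alpha+j\pi$, $0\leq j\leq d$. A level strictly between $\min\phi$ and $\max\phi$ is attained by $\phi$ at least twice in a period. A level equal to $\min\phi$ or $\max\phi$ is attained at a point where $\phi'=0$, and such a point is a multiple zero of $s$. So $s$ has at least $2d+2$ zeros in a period, counting multiplicities. Hence $s\equiv0$ and $\phi$ is constant, a contradiction.
\end{proof}

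\begin{proof}[Proof of Theorem \ref{ray}]
Let $z\notin f(X)$. Every homomorphism $\pi_1(X)\to\Z$ is trivial, so $f-z$ has a continuous argument $\phi\colon X\to\R$. Take a loop $\gamma$ as in the statement through a point of maximum and a point of minimum of $\phi$. Then $\phi\circ\gamma$ is a periodic argument of $p-zq$, and Lemma~\ref{trig} gives $\max\phi-\min\phi<2\pi$. For $\max\phi<\alpha<\min\phi+2\pi$, the half-line $\{z+re^{i\alpha}\colon r\geq0\}$ misses $f(X)$.
\end{proof}

To produce the loops we restrict to the span of two vectors, as in Davis's proof \cite{Dav} of the Toeplitz--Hausdorff theorem. For linearly independent $x,x'$ put
\begin{equation}\label{curve}
x(t)=\cos(t/2)\,x+\sin(t/2)\,x',
\end{equation}
and for proportional $x,x'\neq0$ put $x(t)=x$. In both cases $x(t)$ defines a loop in projective space through the points represented by $x$ and $x'$, at $t=0$ and $t=\pi$. The entries of $x(t)x(t)^*$ are trigonometric polynomials of degree at most $1$.

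\begin{theorem}\label{two}
For every matrix $A$ acting on $\C^{n_1}\otimes\C^{n_2}$, the set $\Fp(A)$ is contractible, and its complement is a union of half-lines.
\end{theorem}

\begin{proof}
The manifold $X_\bn$ is simply connected. Given $x\otimes y$ and $x'\otimes y'$, let $v(t)=x(t)\otimes y(t)$. Then $v(t)^*Av(t)$ and $v(t)^*v(t)>0$ are trigonometric polynomials of degree at most $2$. Apply Theorem~\ref{ray} and Proposition~\ref{holes}(i).
\end{proof}

For diagonal $A$, this says that the set of payoff pairs of a finite two-person game, under independent mixed strategies, is contractible. The same proof works for two identical particles.

\begin{cor}
Let $n\geq2$, and let $A$ act on $\C^n\otimes\C^n$. The set of values of $f_A$ at the nonzero vectors $x\otimes x$ is contractible, and so is the set of its values at the nonzero vectors $x\wedge y=x\otimes y-y\otimes x$.
\end{cor}

\begin{proof}
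For the first set use the loops $x(t)\otimes x(t)$. The second set is an image of the Grassmannian of $2$-planes in $\C^n$, which is simply connected. Two distinct planes have bases $x,y$ and $x',y'$ such that either all four vectors are linearly independent, or $x=x'$ and $x,y,y'$ are linearly independent. In both cases $x(t)\wedge y(t)$ never vanishes and gives the required loop.
\end{proof}

We turn to $k\geq3$. Write $D=D(\bn)$ and $D'=D(n_1,\dots,n_{k-1})$.

\begin{theorem}\label{many}
If $k\geq3$, then $g(\bn)\geq\max\{k-1,\,D'-1\}$ and
\[
D^{1/6}\leq g(\bn)\leq D^{36}.
\]
\end{theorem}

The exponents have not been optimized, and we do not know the exact value of $g(\bn)$. Two lemmas are needed, one for each direction.

\begin{lemma}\label{lower}
If $k\geq3$, then $g(\bn)\geq D'-1$.
\end{lemma}

\begin{proof}
Let $X'$ be the Segre variety of the first $k-1$ factors. A generic linear subspace whose codimension equals the complex dimension of $X'$ meets $X'$ in exactly $D'$ points $u_1,\dots,u_{D'}$. Let $P$ be the orthogonal projection with this subspace as its kernel. Then $f_P\geq0$ on $X'$, with equality only at the $u_j$.

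Choose a Hermitian $H$ for which the numbers $a_j=f_H(u_j)$ are distinct. Relabel the points and choose real numbers $b_j$ so that
\[
-\infty=b_0<a_1<b_1<a_2<\dots<b_{D'-1}<a_{D'}<b_{D'}=\infty.
\]
The set of $u\in X'$ with $f_H(u)\in\{b_1,\dots,b_{D'-1}\}$ is nonempty and compact, and contains no $u_j$. So there is $\epsilon>0$ such that $f_P>2\epsilon$ on this set. Put $L=2\|H\|/\epsilon$, take a diagonal $n_k$-by-$n_k$ matrix $B$ with $F(B)=[i-L,i+L]$, and let $A=H\otimes I+(P-\epsilon I)\otimes B$. Then
\begin{equation}\label{bow}
\Fp(A)=\{f_H(u)+(f_P(u)-\epsilon)(i+s)\colon u\in X',\ -L\leq s\leq L\}.
\end{equation}
A point of \eqref{bow} is real only if $f_P(u)=\epsilon$, and then it equals $f_H(u)$. Hence none of $b_1,\dots,b_{D'-1}$ belongs to $\Fp(A)$.

Follow a path in $X'$ from $u_j$ until $f_P$ first reaches the value $2\epsilon$. Along it $f_H$ stays in $(b_{j-1},b_j)$. Taking $s=0$ in \eqref{bow}, we get a path $\Gamma_j$ in $\Fp(A)$ that lies in the strip $b_{j-1}<\Re z<b_j$ and joins the lines $\Im z=\pm\epsilon$. Varying $s$ at its endpoints shows that $\Fp(A)$ contains both segments $[-\|H\|,\|H\|]\pm i\epsilon$. The paths $\Gamma_j$, $\Gamma_{j+1}$ and parts of these segments form a loop. It crosses the line $\Re z=b_j$ once above and once below $b_j$, and it misses the lines $\Re z=b_l$, $l\neq j$. Proposition~\ref{holes}(ii) completes the proof.
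\end{proof}

Let $\T$ denote the unit circle.

\begin{lemma}\label{crit}
Let $k\geq3$. Let $H(\zeta)$ and $H'(\zeta)$ be matrix functions of the form $H_{-1}\zeta^{-1}+H_0+H_1\zeta$ that are Hermitian on $\T$. If
\begin{equation}\label{morse}
\Phi(u,v,\zeta)=f_{H(\zeta)}(u)+f_{H'(\zeta)}(v)
\end{equation}
is a Morse function on $X_\bn\times X_\bn\times\T$, then it has at most $D^{36}$ critical points.
\end{lemma}

\begin{proof}
There are finitely many critical points. After a unitary change of basis in each factor, they all lie in the chart $u_j=(1,\xi_j)$, $v_j=(1,\xi_j')$, where $\xi_j,\xi_j'\in\C^{m_j}$. Replace $\bar\xi_j,\bar\xi_j'$ by independent variables $\eta_j,\eta_j'$. Then $\Phi$ becomes a rational function
\[
R=\frac PQ+\frac{P'}{Q'},\qquad Q=\zeta\prod_j(1+\eta_j^T\xi_j).
\]
Here $P$ is a polynomial, affine in each $\xi_j$ and each $\eta_j$ and of degree at most $2$ in $\zeta$, and $P',Q'$ are of the same form in the primed variables and $\zeta$. Since $R$ is the complexification of $\Phi$, each critical point of $\Phi$ is a nondegenerate, hence isolated, critical point of $R$.

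Introduce $\lambda=P/Q$ and $\lambda'=P'/Q'$ as new unknowns, and put $E=P-\lambda Q$, $E'=P'-\lambda'Q'$. Where $QQ'\neq0$, the critical points of $R$ correspond to the solutions of
\[
E=E'=0,\qquad
\frac{\partial E}{\partial\xi_j}=\frac{\partial E}{\partial\eta_j}=\frac{\partial E'}{\partial\xi_j'}=\frac{\partial E'}{\partial\eta_j'}=0,\qquad
Q'\frac{\partial E}{\partial\zeta}+Q\frac{\partial E'}{\partial\zeta}=0.
\]
This is a system of $4m+3$ equations in as many unknowns. Divide the unknowns into four \emph{leading} groups $\xi_1$, $\eta_1$, $\xi_1'$, $\eta_1'$, the groups $(\xi_j,\eta_j,\xi_j',\eta_j')$ for $j\geq2$, and the group $(\lambda,\lambda',\zeta)$. Every equation has degree at most $1$ in each leading group and at most $4$ in each other group. Each of the $4m_1$ equations with $j=1$ involves at most one leading group.

We apply the multihomogeneous B\'ezout theorem \cite{MS}. Assign the equations to the groups so that each group receives as many equations as it has unknowns, and give an assignment the weight equal to the product of the corresponding degrees. The theorem says that the number of isolated solutions is at most the sum of all weights.

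Put $M=m-m_1$. Each weight is at most $4^{4M+3}$. An assignment of nonzero weight can be chosen in two steps: first treat the leading groups as a single group, and then separate them. In the second step at most $4M+3$ equations have a choice, each among four groups. Hence the number of critical points is at most
\begin{equation}\label{count}
16^{4M+3}\binom{4m+3}{3}\frac{(4m)!}{(4m_1)!\cdots(4m_k)!}.
\end{equation}

By the multinomial theorem, the last factor is at most $\bigl(m^m/\prod_jm_j^{m_j}\bigr)^4$. The sequence $l!\,e^l/l^l$ increases, so $m^m/m_1^{m_1}\leq e^Mm!/m_1!$. Also $m_j^{m_j}\geq m_j!$. The last factor is therefore at most $e^{4M}D^4$. Further,
\[
D=\prod_{j=2}^k\binom{m_1+\dots+m_j}{m_j}\geq\max\{2^M,\,m,\,6\},
\]
and $\binom{4m+3}{3}\leq21m^3$ because $m\geq3$. Since $e^4<2^6$, the quantity \eqref{count} is at most $21\cdot2^{12}D^{16+6+4+3}\leq6^7D^{29}\leq D^{36}$.
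\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
We begin with the lower bounds. If $k\geq4$, then $D'\geq(k-1)!\geq k$. If $k=3$ and $n_1\geq3$, then $D'\geq3$. So Lemma~\ref{lower} gives $g(\bn)\geq k-1$ unless $\bn=(2,2,2)$, and that case is covered by Example~\ref{qubits} below.

Let $a=m_k$, so that $a\leq m_{k-1}\leq(m-a)/2$. Then $2^a\leq\binom{m-a}{a}\leq\binom{m-a}{m_{k-1}}\leq D'$, and
\[
D=D'\binom ma=D'\binom{m-a}{a}\prod_{l=0}^{a-1}\frac{m-l}{m-a-l}\leq(D')^2\,2^a\leq(D')^3.
\]
Thus $g(\bn)\geq\max\{2,D'-1\}\geq(D')^{1/2}\geq D^{1/6}$.

For the upper bound, let $z_1,\dots,z_r$ lie in distinct holes of $\Fp(A)$. Put
\[
Y=X_\bn\times X_\bn,\qquad Z=\{(u,v)\in Y\colon f_A(u)=f_A(v)\},
\]
and let $\beta_l$ denote the $l$th Betti number. We first show that $r\leq\beta_0(Z)-1$. This is an instance of the fibre product bound of Gabrielov, Vorobjov and Zell \cite{GVZ}, and it has a short direct proof. Let $\ell_j$ be a continuous logarithm of $f_A-z_j$ on $X_\bn$. The function $(\ell_j(u)-\ell_j(v))/2\pi i$ on $Z$ is continuous, takes integer values, and vanishes on the diagonal. The functions with these properties form a free abelian group of rank $\beta_0(Z)-1$. If $r$ were larger than this rank, some nontrivial integer combination $\sum_jc_j\ell_j$ would be constant on the fibres of $f_A$. By compactness it would descend to a continuous logarithm of $\prod_j(z-z_j)^{c_j}$ on $\Fp(A)$, contrary to Proposition~\ref{holes}(iii).

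Next, $Y$ is a closed connected oriented manifold of dimension $4m$, so duality gives $H^0(Z)\cong H_{4m}(Y,Y\setminus Z)$. The exact sequence of the pair then yields
\[
r\leq\beta_0(Z)-1\leq\beta_{4m-1}(Y\setminus Z).
\]
Using a device of Agrachev \cite{Agr}, consider on $Y\times\T$ the function
\[
G(u,v,\zeta)=\Re\bigl(\zeta(f_A(u)-f_A(v))\bigr).
\]
The set $\{G>0\}$ fibres over $Y\setminus Z$ with open half-circles as fibres, so the two are homotopy equivalent. Being smooth and semialgebraic, $G$ has finitely many critical values. Choose $\epsilon>0$ so that none of them lies in $(0,2\epsilon]$. Then the inclusion of $\{G\geq2\epsilon\}$ in $\{G>0\}$ is a homotopy equivalence.

Representing $u,v$ by unit vectors, embed $Y\times\T$ in a Euclidean space by $(u,v,\zeta)\mapsto(uu^*,vv^*,\zeta)$. Adding almost any linear function to $G$ makes it a Morse function \cite[Section 1.7]{GP}, and the sum has the form \eqref{morse}. Take such a sum $\Phi$ with $|\Phi-G|<\epsilon/2$, and a regular value $c\in(\epsilon/2,3\epsilon/2)$ of $\Phi$. Since
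\[
\{G\geq2\epsilon\}\subset\{\Phi\geq c\}\subset\{G>0\},
\]
the homology of $\{\Phi\geq c\}$ maps onto that of $\{G>0\}$. By the Morse inequalities, $r$ is at most the number of critical points of $\Phi$. Lemma~\ref{crit} now gives $r\leq D^{36}$.
\end{proof}

When all $n_j$ equal $n$, we have $(k!)^{n-1}\leq D\leq k^{k(n-1)}$. Consequently:

\begin{cor}
For $k\geq3$ factors of the same dimension $n\geq2$,
\[
(k!)^{(n-1)/6}\leq g(n,\dots,n)\leq k^{36k(n-1)}.
\]
For $n=2$ there are matrices with at least $(k-1)!-1$ holes.
\end{cor}

\section{Further observations}\label{section:further}

The matrices in Lemma~\ref{lower} are not Kronecker products. The number of holes remains unbounded within that class, even for $k=3$.

\begin{theorem}\label{kron}
For every $r\geq1$ there is a diagonal matrix $A_1$ of size $r+2$ such that, with $A_2=\diag[1-i,\,1+3i]$, the set $\Fp(A_1\otimes A_2\otimes A_2)$ has at least $r+1$ holes.
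\end{theorem}

\begin{proof}
Let $\gamma(t)=(1+it)^3$ and
\[
w(t)=\frac{\gamma(t)}{(1-i)^2}=\tfrac12(t^3-3t)+\tfrac i2(1-3t^2).
\]
For $2\leq t\leq3$ the curve $w$ runs from $1-\frac{11}2i$ to $9-13i$ with slope $-2t/(t^2-1)$, so it is the graph of a decreasing, strictly convex function. Its argument $3\arctan t-3\pi/2$ is increasing and lies in $(-\pi/2,0)$. Choose $2=t_0<\dots<t_r=3$ and let
\[
A_1=\diag[1+3i,\,w(t_0),\dots,w(t_r)].
\]
Put $K=F(A_1)$, $L=F(A_2)$ and $S=K\cdot L\cdot L$. Note that $L\subset K\subset\{\Re z\geq1\}$.

Fix $j\in\{1,\dots,r\}$ and $t\in(t_{j-1},t_j)$, and put $\theta=\arg w(t)$. The line through $w(t_{j-1})$ and $w(t_j)$ has negative slope. The set $K$ lies on or above it, and the origin lies above it. Let $\rho e^{i\theta}$ be the point of this line with argument $\theta$. Then $\rho<|w(t)|$ by strict convexity, and
\begin{equation}\label{rho}
z\in K,\ \arg z\leq\theta\quad\Longrightarrow\quad|z|\leq\rho.
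\end{equation}
Let $p_j=\lambda\gamma(t)$, where $\rho/|w(t)|<\lambda<1$.

We claim that $p_j\notin S$. Suppose that $p_j=z_1z_2z_3$ with $z_1\in K$ and $z_2,z_3\in L$, and let $\theta_l=\arg z_l\in(-\pi/2,\pi/2)$. The sum $\theta_1+\theta_2+\theta_3$ equals either $3\arctan t$ or $\theta-\pi/2$. In the first case we use the convexity of $\log\sec$, much as in the description of Minkowski powers of a segment in \cite{GPMSZ}:
\[
|p_j|\geq\sec\theta_1\sec\theta_2\sec\theta_3\geq\sec^3(\arctan t)=|\gamma(t)|.
\]
This contradicts $\lambda<1$. In the second case, $\theta_2,\theta_3\geq-\pi/4$ gives $\theta_1\leq\theta$. Since $\theta_1>-\pi/2$, we also have $\theta_2,\theta_3<\theta+\pi/4<\pi/4$. So $|z_2z_3|\leq2$, and \eqref{rho} gives $|p_j|\leq2\rho<\lambda|\gamma(t)|$, which is again impossible.

The arc $\gamma([t_{j-1},t_j])$ lies in $L\cdot L\cdot L\subset S$, and its chord lies in $(1-i)^2K\subset S$. Together they bound a convex region that contains $p_j$, but neither $0$ nor any other $p_l$. Finally, $0\notin S$, and the arc $\gamma([-1,2])$ followed by the segment $(1-i)^2[w(2),1-i]$ is a loop in $S$ that winds once about $0$. The winding numbers of these $r+1$ loops about $p_1,\dots,p_r,0$ form a nonsingular triangular matrix.
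\end{proof}

Two holes occur already for three $2$-by-$2$ matrices. This is the case of Theorem~\ref{many} that was postponed.

\begin{example}\label{qubits}
Every elliptical disk and every segment is the numerical range of a $2$-by-$2$ matrix \cite{HJ}. By \eqref{mink}, it suffices to find an elliptical disk and two segments whose product has two holes. We first work with the unbounded convex sets
\[
E=\{x+iy\colon(x+1-5y)^2\leq400y\},\qquad L_\tau=\{1+it\colon t\geq-\tau\},
\]
and put $S_\tau=E\cdot L_0\cdot L_\tau$. The set $E$ is bounded by a parabola with axis direction $5+i$. It lies in the closed upper half-plane and meets the real axis only at $-1$. In particular, $0\notin S_\tau$. For $(z_1,z_2,z_3)\in E\times L_0\times L_\tau$ let $\theta_1\in(0,\pi]$ and $\theta_2,\theta_3\in(-\pi/2,\pi/2)$ be the arguments, and let $\sigma=\theta_1+\theta_2+\theta_3$.

Fix $\psi\in(0,0.09)$ so small that $E$ has no point with $|z|\leq0.9$ and $\arg z\geq\pi-\psi$, and let
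\[
p=\frac{0.9\,e^{-i\psi}}{\sin^2(\psi/2)}.
\]
Then $|p|>400$. If $\sigma=2\pi-\psi$, then $\theta_1\geq\pi-\psi$, and the positive numbers $\pi/2-\theta_2$, $\pi/2-\theta_3$ have sum at most $\psi$. Hence $|z_1|>0.9$ and $|z_2z_3|\geq1/\sin^2(\psi/2)$. Thus, for every $\tau$,
\begin{equation}\label{upper}
\sigma=2\pi-\psi\quad\Longrightarrow\quad|z_1z_2z_3|>|p|.
\end{equation}

We check that $p\notin S_{1/5}$. Let $\delta=\arctan\frac15$ and suppose that $p=z_1z_2z_3$. By \eqref{upper} we must have $\sigma=-\psi$. Then $|\theta_2|,|\theta_3|\leq\delta$, so $|z_2z_3|\leq\frac{26}{25}$. Also $0<\theta_1\leq\delta-\psi$. The point $z=z_1e^{-i\delta}=\xi+i\eta$ therefore has $-\delta<\arg z\leq-\psi$, and
\[
|z|-\xi=2|z|\sin^2\Bigl(\frac{\arg z}2\Bigr)\geq2\cdot\frac{25}{26}\cdot0.9>1.7.
\]
On the other hand, $z_1\in E$ means that $(1-\sqrt{26}\,\eta)^2\leq400(\xi+5\eta)/\sqrt{26}$. Since $\eta<0<\xi$, this gives
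\[
|z|-\xi\leq\frac{\eta^2}{2\xi}\leq\frac{200}{26^{3/2}}<1.6,
\]
a contradiction. The moduli of all three factors are bounded away from zero, so factorizations of $p$ stay in a bounded set. By compactness, $p\notin S_\tau$ for all $\tau$ close to $\frac15$.

Let $\tau>\frac15$ be close to $\frac15$, and put $E_\tau=(1-i\tau)\inter E\subset S_\tau$. We need three points of $E_\tau$. The first is $1+\tau^2$, which belongs to $E_\tau$ because $1+i\tau\in\inter E$. For the second, note that $z_-=(-30+i)/400\in\inter E$ and let
\[
q_-=z_-(1+30i)^2=\frac{26910-2699i}{400}.
\]
Then $|q_-|<68$ and $-\pi/2<\arg q_-<-0.09$. The point $q_-/(1-i/5)=x+iy$ has $65<x<66$ and $6<y<7$, so it lies in $\inter E$. Hence $q_-\in E_\tau$. For the third, consider the half-line from $1+\tau^2$ in the direction $(1-i\tau)(5+i)$. It lies in $E_\tau$ and has a small negative slope. It meets the parabola $\{-(1+it)^2\colon t\in\R\}$ at a point $q_+=-(1+it_+)^2$, where $t_+\to+\infty$ as $\tau\downarrow\frac15$. We may thus fix $\tau$ so that all of the above holds and $-\psi<\arg q_+<0$.

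Join $(z_-,1+30i,1+30i)$ to $(-1,1+it_+,1+it_+)$ by a segment in $E\times L_0\times L_\tau$. Multiplying the coordinates gives a path from $q_-$ to $q_+$ on which $0<\sigma<2\pi$. By \eqref{upper} it misses the segment $[0,p]$. Close it up inside $E_\tau$ by the segments $[q_+,1+\tau^2]$ and $[1+\tau^2,q_-]$. The resulting loop has winding number $0$ about the origin. It meets $[0,p]$ exactly once, transversally, on its last segment. So its winding number about $p$ is $\pm1$.

For a second loop, join $(z_-,1+30i,1+30i)$ to $(q_-/(1-i\tau),1,1-i\tau)$ by a segment and multiply the coordinates. Along this loop $\sigma$ changes from $2\pi+\arg q_-$ to $\arg q_-$, so its winding number about the origin is $-1$.

Both loops use only bounded parts of $L_0$ and $L_\tau$, and the convex hull of $-1$ and finitely many interior points of $E$. For small $\epsilon>0$ this hull lies in the elliptical disk
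\[
\{x+iy\colon(x+1-5y)^2+\epsilon y^2\leq400y\}\subset E.
\]
The product of this disk with suitable segments of $L_0$ and $L_\tau$ contains both loops and omits $0$ and $p$. By Proposition~\ref{holes}(ii) it has at least two holes.
\end{example}

For a compact connected subgroup $K\subset U(N)$, the \emph{relative $C$-numerical range} of $A$ is defined in \cite{DHKS} by
\[
W_K(C,A)=\{\tr(C^*UAU^*)\colon U\in K\}.
\]
The product numerical range is the case where $K=U(n_1)\otimes\dots\otimes U(n_k)$ and $C$ is the projection onto a product vector. For $K=U(N)$ or $SU(N)$ the set is star-shaped \cite{CT}. In \cite[Section 2.1]{DHKS} it is asked for the lowest $N$ in which $K$ can be simply connected while $W_K(C,A)$ is not. Part (i) of the next theorem answers this.

\begin{theorem}\label{relative}
{\em (i)} If $K\subset U(N)$ is simply connected and $N\leq3$, then every $W_K(C,A)$ is contractible. For $N=4$ there is a subgroup $K\cong SU(2)$ for which some $W_K(C,A)$ has a hole.

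{\em (ii)} Let $K=U(n_1)\otimes\dots\otimes U(n_k)$ with $k\geq2$. The sets $W_K(C,A)$ are simply connected for all $C$ and $A$ if and only if $\bn=(2,2)$.
\end{theorem}

\begin{proof}
(i) A simply connected compact group is semisimple. For $N\leq3$ it follows that $K$ is, up to conjugation, the trivial group, $SU(N)$, or $SU(2)\oplus[1]$; the irreducible $3$-dimensional representation of $SU(2)$ is not faithful. Only the last case needs an argument. Any two points of the sphere $SU(2)$ lie on a great circle $\cos t\,U_0+\sin t\,U_1$. Along it, $\tr(C^*UAU^*)$ is a trigonometric polynomial of degree at most $2$, so Theorem~\ref{ray} applies.

For $N=4$ we restrict the three-factor example of \cite{DHKS} to symmetric tensors. Let $K$ be the image of $SU(2)$ acting on the third symmetric power of $\C^2$. This action is faithful. Let $A$ be the restriction of $\diag[1,e^{2\pi i/3}]^{\otimes3}$, and let $C$ be the projection onto $e_1^{\otimes3}$. Then $W_K(C,A)=\{z^3\colon z\in[1,e^{2\pi i/3}]\}$ is a closed curve that avoids the origin and winds once about it.

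(ii) For $\bn=(2,2)$ the set $W_K(C,A)$ is an image of $PU(2)\times PU(2)$, whose fundamental group is finite. Apply \eqref{curve} to two elements $U,U'$ of $SU(2)$, keeping $U(t)$ constant if $U'=\pm U$. Then $U(t)$ is a nonzero real multiple of an element of $SU(2)$ and defines a loop in $PU(2)$. Doing this in both factors gives the loops required in Theorem~\ref{ray}.

For $k\geq3$, holes occur by Theorem~\ref{many}. There remains the case $k=2$, $n_1\geq3$. Let $B=\diag[1,i,0,\dots,0]$ have size $n_1$. The set $W=W_{U(n_1)}(B^*,B)$ consists of the numbers
\[
z=|u_{11}|^2-|u_{22}|^2+i(|u_{12}|^2+|u_{21}|^2),\qquad U\in U(n_1).
\]
It contains the segments $[0,1]$ and $[0,2i]$. If $\Re z+\frac12\Im z=1$, then $u_{22}=0$ and the first row and column of $U$ are supported on the first two coordinates. Orthogonality of the first two rows gives $u_{11}\bar u_{21}=0$, so $z\in\{1,2i\}$. Hence $\frac12+i\notin W$. As $W$ is closed, it omits an interior point $z_0$ of the triangle $\Delta=\conv\{0,1,2i\}$.

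Put $A_1=B-z_0I/(1+i)$, so that $W_{U(n_1)}(B^*,A_1)=W-z_0$. Choose $A_2$ with $F(A_2)=[1,(1-z_0)/(2i-z_0)]$; this segment does not contain $0$. Then
\[
W_K(B^*\otimes e_1e_1^*,\,A_1\otimes A_2)=(W-z_0)\cdot F(A_2).
\]
This set omits $0$ and contains the boundary of $\Delta-z_0$, so it has a hole.
\end{proof}

Our last example shows that Theorem~\ref{two} does not extend to bounded operators on Hilbert space, even for Kronecker products.

\begin{example}
The set $V=\{z\colon0<|z|<1,\ 0\leq\arg z<\pi\}$ is convex. Let $B$ be a diagonal operator on $\ell^2$ whose eigenvalues lie in $V$ and include a dense subset of $V$ and a dense subset of $(0,1)$. A convex subset of the plane contains all countable convex combinations of its points, so $F(B)=V$. By \eqref{mink}, the product numerical range of $B\otimes B$ is $V\cdot V=\{z\colon0<|z|<1\}$, which is not simply connected.
\end{example}

\end{document}
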